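# Strength distributions determine the coupling of chaotic billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coupled chaotic cavities model the breaking of a symmetry. Within Random Matrix Theory, we derive their exact resonance strength distribution for a coupling of any finite rank and any size, and for a chain of any length. We then prove that the distribution measured in the first cavity, in an arbitrarily narrow window of strengths, determines the whole chain: the number of cavities, their fractional level densities, and the rank and all transmission coefficients of every coupling. We also show that, at fixed spreading width, a coupling of rank one gives two cavities the broadest distribution of partial widths.

---

An approximate symmetry leaves its trace in the statistics of levels and wave functions. This has been exploited for atomic spectra [1], for isospin in nuclei [2], for elastic resonators [3] and for coupled microwave billiards [4]. Dietz, Guhr, Harney and Richter [5] extracted one number, the size $\lambda$ of the symmetry breaking, from the resonance strengths of two such billiards. They used an interpolating ansatz, based on Ref. [6] and calibrated by simulations. Their analysis could not distinguish a coupling of rank one from one of high rank. Exact wave function statistics are available for two cavities without time-reversal invariance joined by many weak channels [7], and for two coupled Ginibre matrices [8]. For time-reversal invariant cavities joined by a few ideal channels, Anandam, Heller and Ketzmerick [9] recently proposed a heuristic distribution of the eigenstate weights, which reproduces the transition curve of Ref. [10]. These works leave open how much a strength distribution reveals about the coupling.

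Here, we answer this question. First, we derive the exact distribution for arbitrary couplings of finite rank, which replaces the ansatz of Ref. [5]. Second, we order these distributions by the size and the rank of the coupling. Third, and this is the main result, we show that any piece of the distribution determines all parameters on which it depends, even for a chain of cavities of which only the first is probed.

We consider $n$ cavities in a row; Ref. [5] has $n=2$. The Hamiltonian is

$$
H=\begin{pmatrix}H_1&V_1&\\ V_1^T&H_2&\ddots\\ &\ddots&\ddots\end{pmatrix}. \tag{1}
$$

The $H_j$ are independent matrices of dimension $N_j$ from the Gaussian Orthogonal Ensemble (GOE), with level spacings $D_j$ at the band center. We put $1/D=\sum_j1/D_j$ and introduce the fractional densities $g_j=D/D_j$ and the scales $\Lambda_j=N_jD_j/\pi$. A contact $V_j$ has rank $M$ and singular values $\nu_c>0$, which may differ from contact to contact. The singular vectors of different contacts in one cavity are orthogonal. We characterize each contact by

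$$
x_c=\frac{\nu_c^2}{\Lambda_j\Lambda_{j+1}},\qquad r_c=\frac{1-x_c}{1+x_c},\qquad T_c=1-r_c^2 ,\qquad c=1,\dots,M. \tag{2}
$$

The $T_c\in(0,1]$ are its transmission coefficients. All statements refer to the limit $N_j\to\infty$ at fixed $g_j$, $M$ and $x_c$, and to energies $E=\omega D$ with finite $\omega$. For $n=2$, let $\lambda D$ be the root mean square element of $V_1$. Then $\sum_cx_c=\pi^2g_1g_2\lambda^2$. The dyadic coupling of Ref. [5] is the case $M=1$.

Let $p_j$ be the weight of a normalized eigenstate in cavity $j$. The ensemble is invariant under rotations within each cavity that fix the contact vectors, and these vectors carry a weight of order $1/N_j$. At given $p_j$, the amplitudes at weakly coupled antennae are therefore independent Gaussians. (We take the antenna vectors orthogonal to each other and to the contact vectors.) The unfolded partial width at an antenna $a$ in cavity $j$ is $t_a=\sigma_az_a^2$, where $z_a$ is standard normal and $\sigma_a=p_j/g_j$. For an antenna feeding several cavities, $\sigma_a$ is a convex combination of the $p_j/g_j$. The resonance strength $y=t_at_b$ has the density

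$$
P(y)=\left\langle\frac{{\rm K}_0\big(\sqrt{y/\sigma_a\sigma_b}\big)}{\pi\sqrt{y\,\sigma_a\sigma_b}}\right\rangle . \tag{3}
$$

Here ${\rm K}_0$ is the modified Bessel function, and the brackets average over levels and over the ensemble. For $\sigma_a=\sigma_b=1$ this is the single-cavity result [11].

It remains to find the distribution of the weights. With each contact we associate the random variable

$$
v=uA,\qquad u=\frac{\chi^2_M}{\chi^2_{M+2}},\qquad A={\rm Re}\left[\frac{1-\rho}{1+\rho}\right]_{11},\qquad \rho=U\,{\rm diag}(r_c)\,U^T . \tag{4}
$$

The two chi-squared variables and the Haar distributed matrix $U\in{\rm U}(M)$ are independent, and $\mathsf E$ denotes the average over such variables. *With independent $v_1,\dots,v_{n-1}$ for the successive contacts, every bounded function $F$ of the weights has the average*

$$
\langle F(p_1,\dots,p_n)\rangle=\mathsf E\left[Z\,F\Big(\frac{g_1}{Z},\frac{g_2v_1}{Z},\dots,\frac{g_nv_1\cdots v_{n-1}}{Z}\Big)\right], \tag{5}
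$$

*where $Z=g_1+g_2v_1+\dots+g_nv_1\cdots v_{n-1}$.*

Our derivation combines the phase averaging known from spectral theory [12] with the link between delay times and wave functions [13] and the reduction of nonideal to ideal contacts [14]. The product form in Eq. (5) parallels the transfer matrix treatment of disordered wires [15].

Consider first one cavity with $M$ orthonormal contact vectors, collected in a matrix $W$. A real source $f$ excites the wave $\psi=\sqrt\Lambda\,(H-E)^{-1}Wf$. Its value at the contact is $h=\sqrt\Lambda\,W^T\psi=Kf$, with the reaction matrix

$$
K(\omega)=\frac1\pi\sum_m\frac{\phi_m\phi_m^T}{\varepsilon_m-g\omega}. \tag{6}
$$

The $\varepsilon_m$ are the unfolded GOE levels, summed symmetrically. The $\phi_m$ are independent standard Gaussian vectors in $\mathbb R^M$. We call $\xi=f+ih$ the boundary data of the wave. With $S=(1+iK)(1-iK)^{-1}$, the possible data form the real $M$-dimensional space

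$$
L(S)=\{\xi:\ \xi=S\bar\xi\,\}=S^{1/2}\mathbb R^M .
$$

A prime on $K$, $S$ or a phase denotes $d/d\omega$. The norm of the wave is $|\psi|^2=f^TK'f/D=\pi gI/D$, which defines the intensity

$$
I=\frac{f^TK'f}{\pi g}=\frac{\xi^\dagger(-iS'S^{-1})\,\xi}{2\pi g}. \tag{7}
$$

The weights of an eigenstate are thus $p_j=g_jI_j/\sum_lg_lI_l$.

We use two results of Brouwer, Frahm and Beenakker [16], valid in the limit considered.

(i) The distribution of the function $S(\omega)$ is invariant under $S\to USU^T$ for every constant unitary $U$. This maps $L$ to $UL$ and leaves Eq. (7) unchanged.

(ii) At each $\omega$, the matrix $Q=-iS^{-1/2}S'S^{-1/2}$ is independent of $S$, and $2\pi gQ^{-1}$ is a standard real Wishart matrix with $2M+1$ degrees of freedom.

For $\xi=S^{1/2}e$ with real $e$, Eq. (7) reads $I=e^TQe/2\pi g$. A quadratic form in an inverse Wishart matrix is an inverse chi-squared variable [17]. Hence, conditionally on $S$ and for $\xi$ chosen independently of $Q$,

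$$
I=|\xi|^2/\chi^2_{M+2}\quad\text{in distribution.} \tag{8}
$$

We now attach cavity 1 to the rest $B$ of the chain. The eigenvalue equation for $H$ gives $f_1=-\sqrt x\,h_2$ and $f_2=-\sqrt x\,h_1$, where $x={\rm diag}(x_c)$. The data on the two sides of the contact are therefore related by the involution

$$
\mathcal C(f+ih)=-x^{1/2}h-i\,x^{-1/2}f,\qquad |\mathcal C\xi|^2=\sum_c\Big(\frac{f_c^2}{x_c}+x_ch_c^2\Big). \tag{9}
$$

Let $K_B$ and $L_B$ be the reaction matrix and the data space of $B$. Seen from cavity 1, the admitted data form the space $\hat L=\mathcal CL_B=L(\hat S)$, where $\hat S$ belongs to $\hat K=x^{-1/2}K_B^{-1}x^{-1/2}$. With $\hat f=-\sqrt x\,K_Bf$ one has $\hat f^T\hat K'\hat f=-f^TK_B'f$. For $\eta\in\hat L$ this gives

$$
\eta^\dagger(-i\hat S'\hat S^{-1})\eta=-2\pi\sum_{j\ge2}g_jI_j(\eta),
$$

where the $I_j(\eta)$ are the intensities of the wave in $B$ that has the data $\eta$.

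A level occurs when $L(S_1)$ and $\hat L$ intersect, that is, when an eigenphase $\theta_c(\omega)$ of $S_1\hat S^{-1}$ vanishes modulo $2\pi$. The matrix $\hat S^{-1/2}S_1\hat S^{-1/2}$ is unitary and symmetric, so it has real eigenvectors. The unit eigenvectors $\eta_c$ of $S_1\hat S^{-1}$ can thus be chosen in $\hat L$, and they also lie in $L(e^{-i\theta_c}S_1)$. First order perturbation theory yields

$$
\theta_c'=\eta_c^\dagger\big(-iS_1'S_1^{-1}+i\hat S'\hat S^{-1}\big)\eta_c=2\pi\sum_{j\ge1}g_jI_j(\eta_c)>0. \tag{10}
$$

By (i), we may multiply $S_1$ by a uniformly distributed phase factor $e^{i\alpha}$. The levels then solve $\theta_c(\omega)=-\alpha$ modulo $2\pi$. Changing the integration variable from $\alpha$ to $\omega$ turns the averaged sum over levels into $\sum_c\int d\omega\,\theta_c'/2\pi$. The mean sum of $F$ over the levels in a unit interval of $\omega$ is therefore

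$$
\sum_{c=1}^M\mathsf E\Big[F\sum_jg_jI_j(\eta_c)\Big]. \tag{11}
$$

The vectors $\eta_c$ depend on cavity 1 only through $S_1(\omega)$. By Eq. (8), $I_1=1/X$ with an independent variable $X=\chi^2_{M+2}$. Next we apply (i) with $U=\hat S^{1/2}O\hat S^{-1/2}$ for orthogonal $O$. This conjugates $S_1\hat S^{-1}$ by an arbitrary rotation of $\hat L$. At given $B$, a randomly selected $\eta_c$ is thus a uniform unit vector $\eta$ in $\hat L$, and Eq. (11) becomes

$$
\mathsf E\Big[\frac MX\,\Big(g_1+\sum_{j\ge2}g_jXI_j(\eta)\Big)F\Big].
$$

The factor $M/X$ converts the density of $\chi^2_{M+2}$ into that of $\chi^2_M$. After this conversion $\gamma=\sqrt X\,\eta$ is a standard Gaussian vector in $\hat L$. We arrive at the right-hand side of Eq. (5), with $I_j(\gamma)$ in place of $v_1\cdots v_{j-1}$.

To find the $I_j(\gamma)$, we turn to cavity 2. If it has a second contact, the data there must lie in the space $\hat L_2$ admitted by the cavities further on. By (i), we may rotate the channels of that contact so that this condition says that their source vanishes. Cavity 2 is then driven through the first contact alone. Hence $L_B=U\mathbb R^M$ with Haar distributed $U$, independently of the cavities further on, and Eq. (8) gives

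$$
I_2(\gamma)=|\mathcal C\gamma|^2/\chi^2_{M+2}=u\,|\mathcal C\eta|^2 . \tag{12}
$$

By Eq. (6), the value of the wave at the second contact is $\pi^{-1}\sum_m\tilde\phi_m(\phi_m^Tf)/(\varepsilon_m-g_2\omega)$. The Gaussian vectors $\tilde\phi_m$ belong to that contact and are independent of $f$, $\phi_m$ and $\varepsilon_m$. Conditionally on the latter, the sum is an isotropic Gaussian of variance $f^TK'f/\pi g_2=I_2$. The data at the second contact are thus $\sqrt{I_2}$ times a standard Gaussian vector in $\hat L_2$ that is independent of $I_2$. The argument now repeats, and the ratios $I_{j+1}/I_j$ are independent, each of the form (12).

Finally we identify $|\mathcal C\eta|^2$ with $A$. We write $\mathcal C\gamma=Ue$ with real $e$, so that $|\gamma|^2=e^TYe$ for a positive matrix $Y$. Then $e$ is Gaussian with covariance $Y^{-1}$. By the invariance of $U$ under $U\to UO$, the ratio $|\mathcal C\eta|^2=e^Te/e^TYe$ is distributed as $(Y^{-1})_{11}$. Equation (9) can be written $|\mathcal C\xi|^2=\sum_c|\xi_c+r_c\bar\xi_c|^2/(1-r_c^2)$. With $\rho=U^\dagger{\rm diag}(r_c)\bar U$, it follows that

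$$
Y=(1+\bar\rho)(1-\rho\bar\rho)^{-1}(1+\rho),\qquad Y^{-1}=\frac1{1+\rho}+\frac1{1+\bar\rho}-1={\rm Re}\,\frac{1-\rho}{1+\rho}. \tag{13}
$$

Renaming $U^\dagger$ as $U$ gives Eq. (4). Averaging over the overall phase of $U$ shows that $\mathsf EA=1$. Since also $\mathsf Eu=1$, we have $\mathsf EZ=1$. There is thus one level per unit of $\omega$, and Eq. (5) is established.

For two cavities the result is easily made explicit. The variable $u$ has the density $b_M^{-1}u^{M/2-1}(1+u)^{-M-1}$, where $b_M$ is Euler's beta function ${\rm B}(M/2,M/2+1)$. The weight $p=p_1$ therefore has the density

$$
\mathcal P(p)=\frac{(g_1g_2)^{M/2+1}}{b_M}\,[p(1-p)]^{M/2-1}\;\mathsf E\,\frac{A^{M/2+1}}{[g_1(1-p)+g_2pA]^{M+1}} . \tag{14}
$$

For the dyadic coupling, $b_1=\pi/2$ and the average is a single integral over an angle $\vartheta$, uniform in $[0,\pi]$, with

$$
A=\frac{T}{2-T+2\sqrt{1-T}\cos\vartheta},\qquad T=\frac{4\pi^2g_1g_2\lambda^2}{(1+\pi^2g_1g_2\lambda^2)^2}. \tag{15}
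$$

Equations (3), (14) and (15) solve the random matrix model of Ref. [5] for all $\lambda$, without any calibration.

A convenient measure of the mixing is $w=\langle p_1p_2\rangle/g_1g_2=\mathsf E[v/(g_1+g_2v)]$ [9,10]. For $M=1$ one has $\mathsf E[u/(u+c)]=(1+\sqrt c\,)^{-2}$, so that

$$
w=\frac1\pi\int_0^\pi\frac{d\vartheta}{\big(\sqrt{g_2}+\sqrt{g_1/A}\big)^2}=2\lambda+o(\lambda)\qquad(\lambda\to0). \tag{16}
$$

The last form follows on rescaling $\pi-\vartheta$ by $\sqrt x$. When the partial widths of both cavities are pooled with probabilities $g_1$ and $g_2$, as in Ref. [5], their second moment is $6-3w=6-6\lambda+o(\lambda)$. The ansatz of Ref. [5] has no term linear in $\lambda$ in this moment, so it cannot be correct for weak coupling.

For ideal channels we have $A=1$. If also $g_1=g_2$, Eq. (14) is the symmetric beta distribution proposed in Ref. [9], and $w=M/(M+1)$. For unequal cavities, Ref. [9] proposes a density proportional to $p^{g_1M-1}(1-p)^{g_2M-1}$ with the same $w$. Equation (14) shows that this is only an approximation. Both exponents remain $M/2-1$. Moreover, $w$ is strictly convex in $g_2=1-g_1$ and symmetric under exchange of the cavities, so it exceeds $M/(M+1)$ whenever $g_1\neq g_2$.

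We next compare different couplings of two cavities. Put $\ell_c=-\ln(1-T_c)$. By the Moldauer–Simonius relation [18], $D_1\sum_c\ell_c/2\pi$ is the mean width of the states of cavity 1 decaying through the contact, which we take as the spreading width. For weak coupling, $\sum_c\ell_c\simeq4\pi^2g_1g_2\lambda^2$. *For every continuous convex $F$, the average $\langle F(p)\rangle$ is nonincreasing in each $T_c$. At fixed finite $\sum_c\ell_c$ it is largest for rank one, and among couplings of rank $M$ it is smallest for equal $T_c$.* The same then holds for convex functions of the partial widths, such as their moments of order two and higher.

To see this, write $\langle F\rangle=\mathsf E\,\Phi(uA)$ with $\Phi(v)=(g_1+g_2v)F\big(g_1/(g_1+g_2v)\big)$, which is convex. Let the $r_c$ in Eq. (4) be complex, with $|r_c|<1$. Then $A$ is the real part of a holomorphic function, so $\mathsf E\,\Phi(uA)$ is plurisubharmonic. It depends only on the $|r_c|$, because their phases can be absorbed in $U$. Such a function is nondecreasing in each $|r_c|$ and jointly convex in the $\ln|r_c|=-\ell_c/2$ [19]. It is also symmetric in the channels. On the simplex of fixed $\sum_c\ell_c$, it is thus smallest at the center and largest at the corners.

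We must check that the corners represent rank one. In Eq. (12), the source $f$ is Gaussian with covariance $(x^{-1}+KxK)^{-1}$, and $v=f^TK'f/\pi g$. Let $k$ be the off-diagonal column of the reaction matrix for one additional probe vector. By Eq. (6), it is Gaussian with covariance $K'/\pi g$. Interchanging the two matrices does not change the distribution of the quadratic form, so

$$
v=k^T\sqrt x\,\big[1+(\sqrt xK\sqrt x)^2\big]^{-1}\sqrt x\,k\quad\text{in distribution.} \tag{17}
$$

As $x_M\to0$, this tends to the same expression for rank $M-1$. All these variables are positive with mean one, so the convergence holds in the mean. It carries over to $\Phi$, which grows at most linearly, and the claim follows. Incidentally, Eq. (17) equals $-{\rm Im}\,k^T(K+ix^{-1})^{-1}k$. This is the local density of states of a single cavity opened through the contact, a quantity studied in scattering with absorption [20].

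We now come to the main result. Let both antennae be in cavity 1. *Suppose that two finite chains give strength densities with $P(y)=c\,\tilde P(c'y)$ on some open interval of positive $y$, for some constants $c,c'>0$. Then the chains have the same length $n$ and the same $g_1,\dots,g_n$, and corresponding contacts have the same rank and the same transmission coefficients.* The constants account for an unknown number of missed resonances outside the window and for unknown antenna couplings. We prove the statement by reconstructing the chain.

The first step removes the window and the scale. The kernel in Eq. (3) is holomorphic for ${\rm Re}\sqrt y>0$ and bounded on compact subsets, uniformly in $\sigma_a=\sigma_b=p_1/g_1$. Thus $P$ is real analytic for $y>0$. The window and the normalization fix it everywhere, up to the scale of $y$. Now $\ln y$ is the sum of a constant and the independent terms $2\ln p_1$, $\ln z_a^2$ and $\ln z_b^2$. The characteristic function of $\ln z^2$ is $2^{i\kappa}\Gamma(\frac12+i\kappa)/\sqrt\pi$, which has no zeros. Dividing it out twice yields the distribution of $p_1$ up to a scale. The scale is fixed because the support of $p_1$ ends at 1, as $v_1$ can be arbitrarily small.

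The second step finds the rank of the first contact. Define

$$
R_n=0,\qquad R_j=v_j\,(g_{j+1}+R_{j+1}), \tag{18}
$$

so that $Z=g_1+R_1$. Equation (5) gives $\langle p_1\rangle=g_1$ and $\langle p_1F(p_1)\rangle=g_1\mathsf EF\big(g_1/(g_1+R_1)\big)$. We thus know $g_1$ and the distribution of $R_1$. If $R_1=0$, the chain has ended. Otherwise $R_1=ue^{\Xi}$ with

$$
\Xi=\ln A+\ln(g_2+R_2), \tag{19}
$$

where $u$, $A$ and $R_2$ are independent. Since $A=|\mathcal C\eta|^2$ lies between positive constants, $\Xi$ is bounded below. For $s>0$, the moment $\mathsf ER_1^{-s}$ is therefore finite exactly when $s<M/2$. This determines $M$. The characteristic function of $\ln u$ is proportional to $\Gamma(\frac M2+i\kappa)\Gamma(\frac M2+1-i\kappa)$ and has no zeros. Hence the distribution of $\Xi$ is known.

The third step reads the contact off the singularities of this distribution. We need two regularity properties.

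The vector $\eta$ has a smooth, strictly positive density on the unit sphere of $\mathbb C^M=\mathbb R^{2M}$. Indeed, $L_B$ is uniform on the compact manifold ${\rm U}(M)/{\rm O}(M)$, on which $\mathcal C$ acts as a diffeomorphism, and $\eta$ is uniform in $\mathcal CL_B$. The pair $(\hat L,\eta)$ thus has a smooth positive density. The manifold of such pairs is a fiber bundle over the sphere with compact fibers, and integrating over the fibers preserves both properties.

If there is a next contact, of rank $\tilde M$, then $R_2=\tilde u\beta$ with an independent variable $\beta$ that is bounded away from zero. The density of $R_2$ is

$$
b_{\tilde M}^{-1}\,R^{\tilde M/2-1}\;\mathsf E\,\frac{\beta^{\tilde M/2+1}}{(\beta+R)^{\tilde M+1}}, \tag{20}
$$

and the last factor is smooth and positive on $[0,\infty)$. If there is no next contact, we put $\tilde M=0$.

Let $\zeta$ be a smooth cutoff that equals one near a point $\Xi_0$ and is supported in a sufficiently small neighborhood of it. We study the known function $\mathsf E[\zeta(\Xi)e^{i\kappa\Xi}]$ as $\kappa\to\infty$. Because $A$ is bounded, only a bounded range of $R_2$ contributes. By Eq. (20), the integral over $R_2$ has an asymptotic expansion that comes from the end point $R_2=0$ alone [21]. Uniformly in $A$, it reads

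$$
(g_2A)^{i\kappa}\,\kappa^{-\tilde M/2}\sum_{l\ge0}c_l(A)\,\kappa^{-l}.
$$

The $c_l$ are linear combinations of $\zeta$ and its derivatives at $\ln(g_2A)$, and $c_0$ is a nonzero multiple of $\zeta(\ln g_2A)$. For $\tilde M=0$ the first term is exact.

The remaining integral over $\eta$ is done by stationary phase [21]. By Eq. (9), $A$ is a quadratic form in $\eta$ with the $2M$ eigenvalues $x_c$ and $1/x_c$. Its stationary points on the sphere are the unit spheres of the eigenspaces. For an eigenvalue $\mu$ of multiplicity $m_\mu$, the Hessian in the $2M-m_\mu$ transverse directions is nondegenerate and is the same at all these points. Since the density of $\eta$ is positive, the leading coefficient cannot vanish. Therefore

$$
\big|\mathsf E[\zeta(\Xi)e^{i\kappa\Xi}]\big|\sim C\,\kappa^{-d_\mu},\qquad d_\mu=\tfrac12(\tilde M+2M-m_\mu),\qquad C>0, \tag{21}
$$

if $\Xi_0=\ln(g_2\mu)$. At every other $\Xi_0$ the decay is faster than any power.

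The singular points $\ln g_2\pm\ln x_c$ are thus known. They lie symmetrically about $\ln g_2$, which gives $g_2$ and then all distinct eigenvalues $\mu$. If there are $q$ of them, the sum rule $\sum_\mu m_\mu=2M$ gives $\sum_\mu d_\mu=q(\tilde M/2+M)-M$. This fixes $\tilde M$, and Eq. (21) then fixes every multiplicity. We have obtained all pairs $x_c,1/x_c$, hence all $T_c=4/(2+x_c+1/x_c)$.

The last step removes the first contact. The distribution of $A$ is now known. As $\ln A$ is bounded, its characteristic function is entire and has only isolated zeros. By Eq. (19), division and continuity give the characteristic function of $\ln(g_2+R_2)$, and so the distribution of $R_2$. We repeat the procedure with $R_2$ in place of $R_1$, and continue until we meet $R_n=0$. This completes the proof.

Nothing more can be recovered, because Eq. (5) involves no other parameters. In particular, $x_c$ and $1/x_c$ cannot be told apart. A dyadic coupling gives the same distribution at $\lambda$ and at $1/(\pi^2g_1g_2\lambda)$, and it mixes the cavities most strongly at $\lambda=1/(\pi\sqrt{g_1g_2})$. For the densities $g_1=0.59$ and $g_2=0.41$ of Ref. [5], this value is about $0.65$, well above the couplings reported there.

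In conclusion, we have obtained the exact strength distribution of coupled chaotic cavities with time-reversal invariance, for isolated resonances and couplings of any finite rank. It determines not only the size of the symmetry breaking, but also its rank, the transmission of each channel, and the corresponding parameters of cavities that are not probed at all. Any window above the detection threshold suffices. This is a statement of uniqueness and not of stability, since analytic continuation and deconvolution amplify noise. A finite sample should be analyzed by fitting Eqs. (3) and (5). We have not refitted the measured spectra.
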